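\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lmm}[prp]{Lemma}
\newtheorem{mythm}{Theorem}
\newtheorem{thmlet}{Theorem}
\renewcommand{\thethmlet}{\Alph{thmlet}}
\theoremstyle{definition}
\newtheorem{rmk}[prp]{Remark}

\def\C{\mathbb C}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\oM{\overline{\mathcal M}}
\def\fM{\overline{\mathfrak M}}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cI{\mathcal I}
\def\cP{\mathcal P}
\def\a{\mathbf a}
\def\b{\mathbf b}
\def\c{\mathbf c}
\def\p{\mathbf p}
\def\nc{\mathrm c}
\def\nset{\lfloor\!\lfloor n\rfloor\!\rfloor}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\de{\delta}
\def\om{\omega}
\def\Om{\Omega}
\def\wh{\widehat}
\def\ev{\mathrm{ev}}
\def\id{\mathrm{id}}
\def\Aut{\mathrm{Aut}}
\def\Edg{\mathrm{Edg}}
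\def\Cont{\mathrm{Cont}}

\begin{document}

\title{A Short Proof of Zinger's Formula for\\
the Gromov-Witten Invariants of the Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We reprove Zinger's formula for the $N$-pointed genus~$g$ descendant Gromov-Witten
invariants of the projective space, along with both descriptions of its coefficients
and its equivariant version.
The proof uses neither localization nor the classification of semisimple field theories.
It rests on a uniqueness statement, which in turn comes from the fact that
any two points of a smooth curve are homologous.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro_sec}

Any single Gromov-Witten (GW-) invariant of $\P^{n-1}$ can be computed
by virtual localization~\cite{GP}.
The resulting sums say little about how the invariants depend on
the degree and on the number of marked points.
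Zinger~\cite{Z} found a formula which exhibits this dependence, and used it
to bound the invariants and to show that many of them vanish.
We give a short proof of his formula.

The formula is built from the hypergeometric series which, by \cite{Gi96,LLY},
encodes the 1-pointed genus~0 invariants.
Its genus~0 case goes back to~\cite{Z14}.
The proof in~\cite{Z} cuts the localization graphs into strands and
sums over the strands by means of residues, equivariant mirror formulas,
and a series of combinatorial identities for Hodge integrals.
A second route is to identify the coefficients with ancestor invariants~\cite{KM98}
and to quote Givental's higher-genus formula.
This only relocates the work.
Givental's proof~\cite{Gi01} is also a resummation of the localization formula,
while Teleman's~\cite{Te} depends on Harer stability and the Madsen-Weiss theorem.
None of these results is assumed below, apart from the comparison of cotangent lines in~\cite{KM98}.

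We fix an integer $n\ge2$ and write
$$[N]=\{1,\ldots,N\},\qquad \nset=\{0,\ldots,n-1\},\qquad
\wh p=n-1-p,\qquad D=q\frac{\mathrm d}{\mathrm dq}\,.$$
The sum of the entries of a tuple~$\b$ of integers is denoted by~$|\b|$.
We call a pair $(g,N)$ \textsf{stable} if $g\ge0$, $N\ge1$, and $2g+N\ge3$.
The moduli spaces of stable curves and of stable maps are $\oM_{g,N}$ and $\fM_{g,N}(\P^{n-1},d)$.
With $H$ the hyperplane class, $\ev_s$ the evaluation maps, and $\psi_s$ the cotangent line classes,
the invariants in question are
$$\big\langle\tau_{b_1}H^{c_1},\ldots,\tau_{b_N}H^{c_N}\big\rangle_{g,d}
=\int_{[\fM_{g,N}(\P^{n-1},d)]^{\mathrm{vir}}}\prod_{s=1}^N\psi_s^{b_s}\ev_s^*H^{c_s}\,.$$

Zinger's formula is Theorem~\ref{main_thm} in Section~\ref{main_sec}.
Its coefficients are specified in~\cite{Z} by a recursion and by a closed formula,
and we establish both descriptions.
One range of summation in the closed formula is printed too narrowly in the arXiv version of~\cite{Z};
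Remark~\ref{range_rmk} gives the correction and shows that it is needed.
The following consequence illustrates the use of the formula.
The energy bounds of~\cite{Z} are deduced there from Theorem~\ref{main_thm} by separate estimates,
which we do not revisit.

\begin{mythm}[{\cite[Theorem~2]{Z}}]\label{van_thm}
Let $(g,N)$ be stable.
If the sum of those~$b_s$ for which $b_s+c_s<n$ exceeds $3(g-1)+N$, then
$\langle\tau_{b_1}H^{c_1},\ldots,\tau_{b_N}H^{c_N}\rangle_{g,d}=0$.
\end{mythm}

We verify the formula instead of deriving it.
The equivariant GW-classes of~$\P^{n-1}$ have four standard properties:
they split along boundary divisors, they satisfy the unit and divisor axioms,
their degree~0 part is a Hodge class, and their 3-pointed genus~0 part is the quantum product.
We show that \emph{these properties determine them in every genus}.
The reason is that the difference of two marked points is homologous to zero on a smooth curve,
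so that a long enough product of such differences vanishes on a fiber power of the universal curve.
It then remains to check that the sum over graphs in the formula has the same four properties.
This takes one first-order differential equation.

The facts we quote are the axioms of equivariant GW-theory \cite{Be,Gi96,KM94,KM98},
basic intersection theory on~$\oM_{g,N}$ \cite{GP03,Ke},
the Leray spectral sequence, and a statement on weights from~\cite{De}.
Several ideas are borrowed as well.
Theorem~\ref{equiv_thm} below is a case of Givental's formula~\cite{Gi01},
written in the style of~\cite[Section~2]{PPZ} with the Hodge classes kept at the vertices.
The verification in Section~\ref{check_subs} is a routine computation in that formalism.
Proving such a formula by showing that relations on $\oM_{g,N}$ leave no freedom
is the strategy of \cite{DZ} in genus~1, of \cite{Le} in genus~2, and of \cite{FSZ} for $r$-spin theory.
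Our genus~0 step is the reconstruction argument of~\cite{KM94}.
Lemma~\ref{key_lmm} combines an easy cohomological analogue of the nilpotence theorem
of~\cite{Vo,Vs} with a use of weights as in~\cite{AC}.
To our knowledge, what is new is the positive-genus argument of Section~\ref{uniq_subs},
which replaces localization.

Section~\ref{main_sec} states Theorem~\ref{main_thm}, matches it with~\cite{Z},
and deduces Theorem~\ref{van_thm}.
Section~\ref{equiv_sec} reduces Theorem~\ref{main_thm} to Theorem~\ref{equiv_thm}.
The latter is proved in Section~\ref{pf_sec}, except for Lemma~\ref{key_lmm},
which is proved in Section~\ref{key_sec}.

\section{Main theorem and an application}
\label{main_sec}

Let $\ev^d_*$ be the virtual push-forward from $\fM_{g,N}(\P^{n-1},d)$ to $(\P^{n-1})^N$
and $H_s$ be the hyperplane class of the $s$-th factor.
For $p\in\nset$, set
$$Z^{(g)}=\sum_{d\ge0}q^d\,\ev^d_*\bigg\{\prod_{s=1}^N\frac1{\hbar_s-\psi_s}\bigg\},\qquad
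J_p(\hbar,H,q)=\sum_{d\ge0}q^d\frac{(H+d\hbar)^p}{\prod_{r=1}^d(H+r\hbar)^n}\,.$$
For $\p\in\nset^N$ and $\b\in(\Z^{\ge0})^N$, set
$\Delta_\p=\prod_s\hbar_s^{-1}J_{p_s}(\hbar_s,H_s,q)$ and $\hbar^{-\b}=\prod_s\hbar_s^{-b_s}$.

\begin{thmlet}[{\cite[Theorem~A]{Z}}]\label{main_thm}
For every stable pair $(g,N)$,
\begin{equation}\label{main_e}
Z^{(g)}=\sum_{\p\in\nset^N}\ \sum_{\substack{\b\in(\Z^{\ge0})^N\\ |\b|\le3(g-1)+N}}\
\sum_{d\ge0}\nc^{(d,0)}_{g;\p,\b}\,q^d\,\hbar^{-\b}\Delta_\p\,,
\end{equation}
where the numbers $\nc^{(d,t)}_{g;\p,\b}\in\Q$ are given by the closed formula~\eqref{closed_e}.
They vanish for $t<0$ and are also determined by the recursion~\eqref{rec_e}.
\end{thmlet}

\subsection{Asymptotic expansions and Hodge integrals}
\label{inputs_subs}

Let $L=(1+q)^{1/n}$.
There is a unique series $\Phi=\sum_{b\ge0}\Phi_b(q)z^b$ in $\Q[[q,z]]$ such that
\begin{equation}\label{Phi_e}
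(L+zD)^n\Phi=(1+q)\Phi,\qquad \Phi|_{q=0}=1.
\end{equation}
Indeed, the coefficient of~$z$ in this equation gives $\Phi_0=L^{-(n-1)/2}$.
The coefficient of~$z^{b+1}$ equates $D(\Phi_b/\Phi_0)$ with an element of $q\Q[[q]]$
determined by $\Phi_0,\ldots,\Phi_{b-1}$.
Define~$\Phi_{p;b}$ by
\begin{equation}\label{Phip_e}
(L+zD)^p\Phi=\sum_{b\in\Z}\Phi_{p;b}(q)z^b\,.
\end{equation}
These are the series of \cite[Section~2.2]{Z}.
To see this, let $\xi\in q\Q[[q]]$ solve $D\xi=L-1$.
The series $F=e^{\xi/z}\Phi$ satisfies $(1+zD)^nF=(1+q)F$ and $F|_{q=0}=1$.
It is therefore the expansion at $z=0$ of $\sum_dq^d/\prod_{r=1}^d((1+rz)^n-1)$,
which is \cite[(2.9)]{Z} with $w=1/z$.

With $\ell_1,\ldots,\ell_g$ denoting the Chern roots of the Hodge bundle~$\mathbb E_g$, let
$$\Lambda_g(x)=\prod_{j=1}^g\ \sum_{k=0}^{n-1}\binom nkx^k(-\ell_j)^{n-1-k}\,.$$
For a stable pair $(g,m)$, $\p\in\nset^m$, and $\b\in\Z^m$, define
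\begin{equation}\label{Psi_e}
\Psi_{g;\p,\b}(q)=\sum_{k\ge0}\frac{\Phi_0^{2-2g-m-k}}{k!}\int_{\oM_{g,m+k}}\!\!\!\!\!\Lambda_g(1)
\prod_{f=1}^m\bigg(\sum_{a\ge0}\Phi_{p_f;a-b_f}(-\psi_f)^a\bigg)
\prod_{j=m+1}^{m+k}\!\bigg(\sum_{r\ge1}\Phi_r(-\psi_j)^{r+1}\bigg).
\end{equation}
For dimensional reasons, this sum is finite, and it vanishes if some $b_f$ exceeds $3(g-1)+m$.
Define~$\kappa$ by
\begin{equation}\label{kappa_e}
|\p|+|\b|=(n-4)(1-g)+m+n\kappa\,.
\end{equation}
Using a bookkeeping variable~$u$, we set
$$W_{g;\p,\b}=\begin{cases}u^\kappa\,\Psi_{g;\p,\b}(q/u),&\text{if }\kappa\in\Z;\\
0,&\text{otherwise}.\end{cases}$$

\subsection{The structure coefficients}
\label{coeff_subs}

Let $\cA_{g,N}$ be the finite set of dual graphs of $N$-marked stable genus~$g$ curves
(the connected trivalent graphs of~\cite{Z}).
A \textsf{flag} is a leg or a half-edge.
A vertex~$v$ has genus~$g_v$ and $m_v$~flags.
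We orient each edge arbitrarily, calling one of its flags negative and the other positive.
Tuples $\p\in\nset^N$, $\b\in(\Z^{\ge0})^N$, $\p'\in\nset^{\Edg}$, and $\b'\in(\Z^{\ge0})^{\Edg}$
give the leg~$s$, the negative flag of an edge~$e$, and the positive flag of~$e$ the labels
$$(\wh p_s,b_s),\qquad (p'_e,b'_e),\qquad\text{and}\qquad(\wh{p'_e},-1-b'_e),$$
respectively.
Let $(\p_v,\b_v)$ be the list of labels at~$v$.
The \textsf{closed formula} is
\begin{equation}\label{closed_e}
\nc_{g;\p,\b}\equiv\sum_{d\ge0}\sum_{t\in\Z}\nc^{(d,t)}_{g;\p,\b}\,q^du^t
=\sum_{\Ga\in\cA_{g,N}}\frac1{|\Aut(\Ga)|}\sum_{\p',\b'}(-1)^{|\b|+|\b'|}
\prod_vW_{g_v;\p_v,\b_v}\,.
\end{equation}
Adding up~\eqref{kappa_e} over the vertices shows that every monomial $q^du^t$ on the right-hand side satisfies
\begin{equation}\label{dim_e}
\sum_{s=1}^N(\wh p_s+b_s)=(n-4)(1-g)+N+n(d+t).
\end{equation}

For the recursion, let $\cP^{(m)}_{g,N}$ be the set of tuples $(g',(g_i,S_i,N_i)_{i\in[m]})$
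with $g',g_i\ge0$, $N_i\ge1$, and $[N]=\bigsqcup_iS_i$, such that one of the triples is $(0,\{N\},1)$ and
$$2g'+\sum_iN_i\ge3,\qquad g_i+|S_i|+N_i\ge2\quad\forall\,i,\qquad g'+\sum_i(g_i+N_i)=g+m.$$
For stable $(g,N)$, put $\nc_{g;\p,\b}=0$ if $\b$ has a negative entry. Put also
\begin{equation}\label{base_e}
\nc_{0;(p,p'),(b,b')}=\begin{cases}(-1)^b,&\text{if }b\ge0,~b+b'=-1,~p'=\wh p;\\
0,&\text{otherwise}.\end{cases}
\end{equation}
The \textsf{recursion} is
\begin{equation}\label{rec_e}
\nc_{g;\p,\b}=\sum_{m\ge1}\frac1{m!}\sum_{\cP^{(m)}_{g,N}}\ \sum_{\p',\b'}
W_{g';\p',-\mathbf1-\b'}\prod_{i=1}^m\frac{\nc_{g_i;\,\p|_{S_i}\p_i',\,\b|_{S_i}\b_i'}}{N_i!}\,.
\end{equation}
Here $\p'$ and $\b'$ are the concatenations of tuples $\p'_i\in\nset^{N_i}$ and $\b'_i\in\Z^{N_i}$,
and $\mathbf1=(1,\ldots,1)$.
The recursion terminates because $3g_i+|S_i|+N_i<3g+N$.

The next two remarks match these formulas with those of \cite[Section~2.3]{Z}.
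The proof of Theorem~\ref{main_thm} does not use them.

\begin{rmk}\label{A_rmk}
In~\cite{Z}, the vertex factors are written in terms of series $\Phi^{(g,\epsilon)}_{I;\c}$.
These involve the coefficients in $\Lambda_g(1)=\sum_IC_{g;n;I}\lambda_{g;I}$,
where $\lambda_{g;I}$ is a monomial of degree~$\|I\|$ in the Chern classes of~$\mathbb E_g$,
and auxiliary numbers $A^{(g,\epsilon)}_{I;\c}$ solving the linear equations \cite[(2.6)]{Z}.
The auxiliary numbers drop out, whichever solution is chosen.

Let $r_1,\ldots,r_k$ be a list in which each $r\ge1$ occurs $c_r$ times, and suppose
$\a\in(\Z^{\ge0})^m$ satisfies $|\a|+\sum_jr_j+\|I\|=3(g-1)+m$.
Take \cite[(2.6)]{Z} with $(\b,\c)$ replaced by $(\a,(0,c_1,c_2,\ldots))$.
The sum defining its left-hand side has only one term, the one with the largest possible~$\b'$.
The first binomial coefficient on its right-hand side equals~1.
By the definitions \cite[(2.19),\,(2.20)]{Z}, the equation thus gives
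$$\sum_{\b''+\epsilon=\a}\frac{\Phi^{(g,\epsilon)}_{I;\c}}{\prod_fb''_f!}
=\frac{C_{g;n;I}\,\Phi_0^{2-2g-k}}{\prod_rc_r!}\int_{\oM_{g,m+k}}\!\!\!\lambda_{g;I}
\prod_{f=1}^m(-\psi_f)^{a_f}\prod_{j=1}^k\Phi_{r_j}(-\psi_{m+j})^{r_j+1}\,.$$
The remaining factors at a vertex in \cite[(2.29),\,(2.33)]{Z} are $\Phi_{p_f;a_f-b_f}/\Phi_0$,
which depend only on $\a=\b''+\epsilon$.
Summing over $\a$, $\c$, and~$I$ yields~\eqref{Psi_e}.
Since $\nc^{(d,t)}_{g;\p,\b}=0$ for $t<0$, the coefficient of $q^du^t$ in~\eqref{rec_e}
is then exactly the recursion \cite[(2.33)]{Z}.
\end{rmk}

\begin{rmk}\label{range_rmk}
The coefficient of $q^du^0$ in~\eqref{closed_e} is likewise the closed formula \cite[(2.29)]{Z},
provided that $nd_v$ in the condition \cite[(2.28)]{Z} is read as $n(d_v+t_v)$
with integers~$t_v$ adding up to zero.
This is also what the computation at the end of \cite[Section~4.2]{Z} produces.
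The printed condition keeps only the terms with all $t_v=0$, but the others are needed.

For example, take $n=2$, $(g,N)=(0,4)$, and $\p=\b=\mathbf0$.
By~\eqref{main_e}, $\nc^{(1,0)}_{0;\p,\b}$ must equal $\langle H,H,H,H\rangle_{0,1}=1$.
Here $\Phi_1=q/8+O(q^2)$ and $\Phi_{1;1}=-q/8+O(q^2)$.
The one-vertex graph contributes $5q/8+O(q^2)$ to~\eqref{closed_e}.
Each of the three two-vertex graphs contributes $(u+q)(q/(8u)+O(q^2))$.
The missing~$3/8$ thus comes from terms with $(t_v)_v=(1,-1)$.
\end{rmk}

\subsection{Proof of Theorem~\ref{van_thm}}

The invariant is the coefficient of $q^d\prod_sH_s^{n-1-c_s}\hbar_s^{-b_s-1}$ in~\eqref{main_e}.
Suppose the $q^{d_s}$-term of a factor $\hbar_s^{-b_s'-1}J_{p_s}$ contributes to it.
Comparing the total degrees in $H_s$ and~$\hbar_s$ gives $nd_s=p_s-b_s'-(n-1-b_s-c_s)$.
If $b_s+c_s<n$, this forces $d_s=0$ and hence $b_s'=b_s$.
Under the assumption of the theorem, this contradicts $|\b'|\le3(g-1)+N$. \qed

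\section{Torus equivariant setting}
\label{equiv_sec}

\subsection{Equivariant GW-classes}
\label{GW_subs}

For the standard action of $(\C^*)^n$, the equivariant cohomology of $\P^{n-1}$ is
$\Q[\alpha_1,\ldots,\alpha_n,x]/\prod_i(x-\alpha_i)$.
Let $\sigma_r$ be the $r$-th elementary symmetric polynomial in the~$\alpha_i$, and let
$\cI$ be the ideal of the ring of symmetric polynomials generated by $\sigma_1,\ldots,\sigma_{n-1}$.
We specialize $\alpha_i$ to~$\zeta^i$, where $\zeta$ is a primitive $n$-th root of unity.
This sends $\cI$ to~0 and $\wh\sigma_n\equiv(-1)^{n-1}\sigma_n$ to~1.
The cohomology ring and its integral become
$$V=\C[x]/(x^n-1),\qquad
\int_Vx^k=\begin{cases}1,&\text{if }k+1\in n\Z;\\ 0,&\text{otherwise}.\end{cases}$$
The bases $(x^p)_{p\in\nset}$ and $(x^{\wh p})_{p\in\nset}$ are dual for the pairing $\int_V\ga\ga'$.
There is also a basis of idempotents $\phi_1,\ldots,\phi_n$, with $\phi_i\phi_j=0$ for $i\ne j$
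and $x\phi_i=\zeta^i\phi_i$.

For stable $(g,N)$, let $\mathrm{st}$ be the stabilization map to $\oM_{g,N}$.
After the specialization, the equivariant GW-classes are multilinear maps on~$V^N$,
$$\Om_{g,N}(\ga_1,\ldots,\ga_N)=\sum_{d\ge0}q^d\,\mathrm{st}_*\Big(\prod_s\ev_s^*\ga_s\cap
[\fM_{g,N}(\P^{n-1},d)]^{\mathrm{vir}}\Big)\in H^{2*}(\oM_{g,N};\C)[[q]].$$
They have the following properties; $\pi$ always forgets the last marked point.
\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item\label{split_it} They are equivariant under permutations of the marked points.
The pull-back of $\Om_{g,N}(\ga_1,\ldots,\ga_N)$ by the gluing map of a boundary divisor is
$$\sum_{p\in\nset}\Om_{g-1,N+2}(\ldots,x^p,x^{\wh p})\qquad\text{or}\qquad
\sum_{p\in\nset}\Om_{g_1,N_1+1}(\ldots,x^p)\otimes\Om_{g_2,N_2+1}(\ldots,x^{\wh p}),$$
according to whether the node is non-separating or separating.
\item\label{div_it} $\pi_*\Om_{g,N+1}(\ldots,1)=0$ and $\pi_*\Om_{g,N+1}(\ldots,x)=D\Om_{g,N}(\ldots)$.
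\item\label{deg0_it} At $q=0$, they equal
$\om_{g,N}(\ga_1,\ldots,\ga_N)\equiv\int_V\ga_1\cdots\ga_N\Lambda_g(x)$.
\item\label{3pt_it} $\Om_{0,3}(x^a,x^b,x^c)=\de_{a+b+c,n-1}+(1+q)\de_{a+b+c,2n-1}$ for $a,b,c\in\nset$.
\end{enumerate}
The first two are the splitting, fundamental class, and divisor axioms.
The third is the axiom for constant maps.
Indeed, the Euler sequence gives $c_k(T\P^{n-1})=\binom nkx^k$ for $k<n$,
and so $e(\mathbb E_g^*\otimes T\P^{n-1})=\Lambda_g(x)$.
For the fourth, note that equivariant invariants of powers of~$x$ are symmetric in the~$\alpha_i$,
because the action extends to~$\mathrm{GL}_n$.
For $d\ge1$, the coefficient of~$q^d$ has degree $a+b+c-(n-1)-nd<n$ in the~$\alpha_i$,
and so survives the specialization only if this degree is~0.
Then $d=1$, and the coefficient counts the one line meeting three general linear subspaces
of codimensions $a,b,c$.

\subsection{The graph sum and outline of proof}
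\label{graph_subs}

Let $Q$ be quantum multiplication by~$x$, so that $Qx^p=x^{p+1}$ for $0\le p\le n-2$ and $Qx^{n-1}=1+q$.
Both $Q$ and the multiplications by elements of~$V$ are self-adjoint.
Define $R(z)\in\mathrm{End}(V)[[q,z]]$ by
$$R(z)x^p=\sum_{b\ge0}\Phi_{p;b}\,(-z)^bx^{p-b}\qquad\forall\,p\in\nset.$$
By \eqref{Phi_e} and~\eqref{Phip_e}, $\Phi_{p+1;b}=L\Phi_{p;b}+D\Phi_{p;b-1}$
and $\Phi_{n;b}=(1+q)\Phi_b$. Thus,
\begin{equation}\label{ODE_e}
zDR=Lx\,R-RQ,\qquad R|_{q=0}=\id.
\end{equation}

\begin{lmm}\label{unit_lmm}
With $*$ denoting the adjoint, $R(z)R(-z)^*=\id$.
\end{lmm}

\begin{proof}
By~\eqref{ODE_e}, $P=R(z)R(-z)^*$ satisfies $zDP=L(xP-Px)$.
In the basis~$(\phi_i)$, this reads $zDP_{ij}=(\zeta^i-\zeta^j)LP_{ij}$.
For $i\ne j$, the lowest power of~$z$ shows that $P_{ij}=0$.
The entries $P_{ii}$ do not depend on~$q$, and so equal~1.
\end{proof}

We can therefore define power series
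\begin{equation}\label{ET_e}
E(z,w)=\frac{\id-R(z)R(w)^*}{z+w},\qquad
T(z)=z\big(1-R(z)1\big)=(1-\Phi_0)z+\sum_{r\ge1}\Phi_r(-z)^{r+1}x^{-r}.
\end{equation}
Both vanish at $q=0$.
We identify $A\in\mathrm{End}(V)$ with $\sum_pAx^p\otimes x^{\wh p}\in V\otimes V$.
Then $R(z)R(w)^*$ becomes $\sum_pR(z)x^p\otimes R(w)x^{\wh p}$.
In particular, $E$ is unchanged if the two factors and the two variables are both interchanged.

Let $\pi_k$ forget the last $k$ marked points and define
\begin{equation}\label{omT_e}
\om^T_{g,m}(\ga_1,\ldots,\ga_m)=\sum_{k\ge0}\frac1{k!}\,\pi_{k*}\,
\om_{g,m+k}\big(\ga_1,\ldots,\ga_m,T(\psi_{m+1}),\ldots,T(\psi_{m+k})\big),
\end{equation}
with the $\psi$-classes acting by cup product.
The $k$-th term is divisible by~$q^k$.
We will use two facts about this sum.

First, \eqref{omT_e} remains true if each $\ga_i$ is replaced on both sides by a series $f_i(\psi_i)$.
This is because $\psi_i-\pi_k^*\psi_i$ is a sum of divisors on which the point~$i$ and $l\ge1$ of the last $k$ points
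lie on a factor $\oM_{0,l+2}$.
This factor has dimension $l-1$, so $\psi_{m+1}\cdots\psi_{m+k}$ vanishes on these divisors.

Second, by the dilaton equation, summing over all numbers~$l$ of insertions of the linear term of~$T$
multiplies an integral over $\oM_{g,m}$ by
\begin{equation}\label{dil_e}
\sum_{l\ge0}\binom{2g-3+m+l}{l}(1-\Phi_0)^l=\Phi_0^{2-2g-m}\,.
\end{equation}
In particular, $\om^T_{0,3}=\Phi_0^{-1}\om_{0,3}$, since the other terms of $T$
do not contribute in this case for dimensional reasons.

For $\Ga\in\cA_{g,N}$, let $\iota_\Ga\colon\prod_v\oM_{g_v,m_v}\to\oM_{g,N}$ be the gluing map.
Let $\Cont_\Ga(\ga_1,\ldots,\ga_N)$ be the class obtained from $\bigotimes_v\om^T_{g_v,m_v}$
by inserting $R(\psi_s)\ga_s$ at each leg~$s$ and $E(\psi_{f},\psi_{f'})$ at the two flags $f,f'$ of each edge.
Set
$$\Om^R_{g,N}=\sum_{\Ga\in\cA_{g,N}}\frac1{|\Aut(\Ga)|}\,\iota_{\Ga*}\Cont_\Ga\,.$$

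\begin{thmlet}\label{equiv_thm}
For every stable pair $(g,N)$, $\Om_{g,N}=\Om^R_{g,N}$.
\end{thmlet}

This follows at once from the next two statements, which are proved in Section~\ref{pf_sec}.

\begin{prp}\label{uniq_prp}
At most one collection of multilinear maps $V^N\to H^{2*}(\oM_{g,N};\C)[[q]]$,
indexed by the stable pairs $(g,N)$, satisfies \ref{split_it}--\ref{3pt_it}.
\end{prp}

\begin{prp}\label{check_prp}
The collection $\Om^R$ satisfies \ref{split_it}--\ref{3pt_it}.
\end{prp}

\subsection{Proof of Theorem~\ref{main_thm}}
\label{mainpf_subs}

\noindent\textbf{The closed formula.}
For $p\in\nset$ and $b\in\Z$, the part of $(-z)^bR(z)x^p$ with nonnegative powers of~$z$ is
$$R_{p,b}(z)=\sum_{a\ge0}\Phi_{p;a-b}\,(-z)^ax^{p+b-a}\,.$$
Expand $1/(z+w)$ in~\eqref{ET_e} as $\sum_{b\ge0}(-z)^bw^{-1-b}$.
Since $E$ is a power series, the negative powers of~$w$ can be discarded. This gives
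\begin{equation}\label{Eexp_e}
E(z,w)=\sum_{p\in\nset}\sum_{b\ge0}(-1)^bR_{p,b}(z)\otimes R_{\wh p,-1-b}(w).
\end{equation}
For the legs, $z^bR(z)x^{\wh p}=(-1)^bR_{\wh p,b}(z)$ if $b\ge0$.
For the vertices, \eqref{ET_e}--\eqref{dil_e} give
$$\int_{\oM_{g,m}}\om^T_{g,m}\big(R_{p_1,b_1}(\psi_1),\ldots,R_{p_m,b_m}(\psi_m)\big)
=\Psi_{g;\p,\b}\int_Vx^{n-1+n\kappa}=W_{g;\p,\b}\big|_{u=1}\,.$$
The power of~$x$ here is found by counting degrees.
With $k$ insertions of the nonlinear part of~$T$, the integrand is homogeneous of degree
$(n-1)g+|\p|+|\b|+k$ in~$x$ and the cohomology classes, while $\oM_{g,m+k}$ has dimension $3(g-1)+m+k$.
By~\eqref{kappa_e}, the difference is $n-1+n\kappa$.

The term of~$\Ga$ in~\eqref{closed_e} at $u=1$ is thus the integral of the term of~$\Ga$
in $\Om^R_{g,N}(x^{\wh p_1},\ldots,x^{\wh p_N})\prod_s\psi_s^{b_s}$.
By Theorem~\ref{equiv_thm},
\begin{equation}\label{anc_e}
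\int_{\oM_{g,N}}\Om_{g,N}(x^{\wh p_1},\ldots,x^{\wh p_N})\prod_s\psi_s^{b_s}=\nc_{g;\p,\b}\big|_{u=1}\,.
\end{equation}
Let $\mathcal C^{(d)}_{g;\p,\b}$ be the coefficient of $q^d$ on the left-hand side before
the $\alpha_i$ are specialized.
It vanishes if $|\b|>3(g-1)+N$.
It is a symmetric homogeneous polynomial of degree~$nt$, with $t\in\frac1n\Z$ given by~\eqref{dim_e}.
Modulo~$\cI$, it is therefore a multiple of~$\wh\sigma_n^t$ if $t\in\Z^{\ge0}$ and zero otherwise.
By~\eqref{anc_e}, it follows that $\nc^{(d,t)}_{g;\p,\b}=0$ for $t<0$ and
\begin{equation}\label{modI_e}
\mathcal C^{(d)}_{g;\p,\b}-\sum_{t\ge0}\nc^{(d,t)}_{g;\p,\b}\,\wh\sigma_n^t\in\cI.
\end{equation}
Setting all $\alpha_i$ to~0, we conclude that $\nc^{(d,0)}_{g;\p,\b}$ is the non-equivariant
genus~$g$ degree~$d$ invariant with the insertions $\bar\psi_s^{b_s}H^{\wh p_s}$,
where $\bar\psi_s=\mathrm{st}^*\psi_s$.

\medskip\noindent\textbf{Descendants.}
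For any target, $\psi_s-\bar\psi_s$ is the virtual divisor of maps whose $s$-th marked point
lies on a rational tail carrying no other marked point.
By the splitting axiom, an insertion $\psi_s^{a+1}\bar\psi_s^b\ga$ in a generating series of invariants
with stable $(g,N)$ can therefore be replaced by
$$\psi_s^a\bar\psi_s^{b+1}\ga+\sum_{d\ge1}\sum_{p\in\nset}q^d\,
\langle\tau_a\ga,H^p\rangle_{0,d}\ \bar\psi_s^bH^{\wh p}\,;$$
this is \cite[Theorem~1.2]{KM98}, see also \cite[Appendix~2]{CG}.
Iterating, we can replace
\begin{equation}\label{KM_e}
\frac{\ga}{\hbar-\psi_s}\quad\text{by}\quad
\sum_{p\in\nset}\bigg(\int_{\P^{n-1}}\!\!\ga Z_p\bigg)\frac{H^{\wh p}}{\hbar-\bar\psi_s},
\qquad\text{where}\quad
Z_p=H^p+\sum_{d\ge1}q^d\,\ev_{1*}\bigg\{\frac{\ev_2^*H^p}{\hbar-\psi_1}\bigg\}
\end{equation}
and the push-forward is from $\fM_{0,2}(\P^{n-1},d)$.
Doing so at all $N$ points gives~\eqref{main_e} with $Z_p$ in place of~$J_p$.

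To identify $Z_p$, we compute $\sum_dq^d\langle\ga/(\hbar-\psi_1),H^p,H\rangle_{0,d}$ in two ways.
By the divisor equation, it equals $\hbar^{-1}\int\ga\,(H+\hbar D)Z_p$.
Since $\bar\psi_1=0$ in this case, \eqref{KM_e} and the count of lines in Section~\ref{GW_subs}
show that it also equals $\hbar^{-1}\int\ga Z_{p+1}$, where $Z_n\equiv qZ_0$.
Thus, $Z_p=(H+\hbar D)^pZ_0$ and $(H+\hbar D)^nZ_0=qZ_0$.
Along with $Z_0|_{q=0}=1$, this gives $Z_p=J_p$ and proves~\eqref{main_e}.

\medskip\noindent\textbf{The recursion.}
By the symmetry of~$E$, the term of~$\Ga$ in~\eqref{closed_e} at $u=1$ does not depend
on the orientations of the edges. By~\eqref{dim_e}, the same holds for all~$u$.
Let $v$ be the vertex carrying the leg~$N$.
Deleting the point~$v$ breaks $\Ga$ into $m$~pieces.
The $i$-th piece has some genus~$g_i$, contains a set~$S_i$ of legs, and meets $v$ in $N_i$~flags.
There are $m!\prod_iN_i!$ ways to order the pieces and the flags at~$v$ within each piece.
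A graph so ordered amounts to an element of~$\cP^{(m)}_{g,N}$ together with a graph
$\Ga_i\in\cA_{g_i,|S_i|+N_i}$ for each stable pair $(g_i,|S_i|+N_i)$.
Its automorphism group is $\prod_i\Aut(\Ga_i)$.

Write the labels at~$v$ as $(\p',-\mathbf1-\b')$.
An unstable piece is a leg or a loop at~$v$; we take the first flag of a loop to be positive.
The sign of such a piece and the constraint on its labels are then given by~\eqref{base_e}.
Orient the other edges at~$v$ so that their positive flags are at~$v$.
If such a flag has the label $(p',-1-b')$, the opposite flag has the label $(\wh{p'},b')$
and the edge has the sign~$(-1)^{b'}$.
These are the label and the sign of a leg of~$\Ga_i$ with the indices $(p',b')$.
The sum over~$\Ga_i$ thus gives $\nc_{g_i;\,\p|_{S_i}\p_i',\,\b|_{S_i}\b_i'}$,
which proves~\eqref{rec_e}. \qed

\begin{rmk}
The rule~\eqref{KM_e} also holds equivariantly, with $x^p$ and the dual basis
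$\sum_{r=0}^{\wh p}(-1)^r\sigma_rx^{\wh p-r}$ in place of $H^p$ and~$H^{\wh p}$.
The dual basis agrees with $(x^{\wh p})$ modulo~$\cI$.
Along with~\eqref{modI_e}, this proves the equivariant version \cite[Theorem~B]{Z} of Theorem~\ref{main_thm}.
\end{rmk}

\section{Proof of Theorem~\ref{equiv_thm}}
\label{pf_sec}

\subsection{Proof of Proposition~\ref{uniq_prp}}
\label{uniq_subs}

Suppose two different collections satisfy \ref{split_it}--\ref{3pt_it}.
Let $g$ be the lowest genus in which they differ, and $q^d$ be the lowest power of~$q$
at which they differ in this genus.
By~\ref{deg0_it}, $d\ge1$.
Denote by $\de_N$ the coefficient of~$q^d$ in the difference of their $(g,N)$-terms.
By~\ref{div_it},
\begin{equation}\label{de_e}
\pi_*\de_{N+1}(\ldots,1)=0,\qquad \pi_*\de_{N+1}(\ldots,x)=d\,\de_N(\ldots).
\end{equation}
We obtain a contradiction by showing that all $\de_N$ vanish.

\medskip\noindent\textbf{Genus zero.}
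Let $N$ be minimal with $\de_N\ne0$. By~\ref{3pt_it}, $N\ge4$.
By~\ref{split_it}, $\de_N$ vanishes on every boundary divisor.
Since the homology of $\oM_{0,N}$ is spanned by the classes of strata~\cite{Ke},
the symmetric form $h=\int_{\oM_{0,N}}\de_N$ is nonzero.
By~\eqref{de_e}, it vanishes whenever one of its arguments is $1$ or~$x$.

Integrate $\de_{N+1}(\ga_1,\ldots,\ga_N,x)$ over the preimages of the two boundary points
$(1,N\!+\!1\,|\,2,3)$ and $(2,N\!+\!1\,|\,1,3)$ of~$\oM_{0,4}$.
By the minimality of~$N$, only the divisors with exactly two marked points on one side contribute. Thus,
$$h(x\ga_1,\ga_2,\ga_3,\ldots)+h(x,\ga_1,\ga_2\ga_3,\ldots)
=h(\ga_1,x\ga_2,\ga_3,\ldots)+h(x,\ga_2,\ga_1\ga_3,\ldots).$$
The second term on each side is zero.
It follows that $h(x^p,\ga_2,\ldots)=h(1,x^p\ga_2,\ldots)=0$ for all~$p$, a contradiction.

\medskip\noindent\textbf{Positive genus.}
For $B\subset[N]$ with $|B|\ge2$, let $\cD_B\subset\oM_{g,N}$ be the divisor of curves
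with a rational tail carrying exactly the points of~$B$.
The two collections agree in genera below~$g$.
By \ref{split_it} and~\ref{deg0_it}, $\de_N$ therefore pulls back to zero under the gluing maps
of all other boundary divisors, and
\begin{equation}\label{tail_e}
\de_N(\ga_1,\ldots,\ga_N)\big|_{\cD_B}
=\de_{N-|B|+1}\Big((\ga_s)_{s\notin B},\prod_{s\in B}\ga_s\Big)\otimes1.
\end{equation}
For $a\ge3$, let $\theta_a$ be the pull-back of $\cD_{\{1,a\}}-\cD_{\{2,a\}}$
by the map forgetting all points other than $1,2,a$. Explicitly,
\begin{equation}\label{theta_e}
\theta_a=\sum_{1,a\in B,\ 2\notin B}\cD_B\ -\sum_{2,a\in B,\ 1\notin B}\cD_B\,.
\end{equation}

\begin{lmm}\label{key_lmm}
Let $g\ge1$, $N\ge2$, and $k=6g-1$.
Suppose $\beta\in H^*(\oM_{g,N+k};\C)$ pulls back to zero under the gluing map of every boundary divisor,
except possibly for the divisors $\cD_B$ with $\{1,2\}\not\subset B$.
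Then $\beta\,\theta_{N+1}\cdots\theta_{N+k}=0$.
\end{lmm}

This lemma is proved in Section~\ref{key_sec}.
Fix $i\ne j$, $N\ge2$, and $\ga_3,\ldots,\ga_N\in V$. For $M\ge N$, let
$$\beta_M=\de_M(\phi_i,\phi_j,\ga_3,\ldots,\ga_N,\phi_i,\ldots,\phi_i).$$
We compute $\pi_*(\beta_{M+1}\theta_{M+1})$ from \eqref{tail_e} and~\eqref{theta_e}.
The divisors with $|B|\ge3$ contribute nothing, because the class~1 on the rational tail
pushes forward to zero when the point $M+1$ is forgotten.
The two remaining divisors give
$$\pi_*(\beta_{M+1}\theta_{M+1})
=\de_M(\phi_i\phi_i,\phi_j,\ldots)-\de_M(\phi_i,\phi_j\phi_i,\ldots)=\beta_M\,.$$
By the projection formula, $\beta_N=\pi_{k*}(\beta_{N+k}\theta_{N+1}\cdots\theta_{N+k})$ for every~$k$.
Since $\phi_i\phi_j=0$, the class $\beta_{N+k}$ vanishes on~$\cD_B$ whenever $\{1,2\}\subset B$.
Lemma~\ref{key_lmm} now gives $\beta_N=0$.

Thus, every $\de_N$ vanishes as soon as two of its arguments are distinct idempotents $\phi_i,\phi_j$.
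Since $x-\zeta^i$ is a linear combination of the $\phi_j$ with $j\ne i$, \eqref{de_e} yields
$$d\,\de_N(\phi_i,\ga_2,\ldots,\ga_N)=\pi_*\de_{N+1}(\phi_i,\ga_2,\ldots,\ga_N,x-\zeta^i)=0$$
for all $N\ge1$ and all~$i$. As $d\ne0$, all $\de_N$ vanish. \qed

\subsection{Proof of Proposition~\ref{check_prp}}
\label{check_subs}

Let $R_0=R(0)$, so that $R_0x^p=\Phi_0L^px^p$ for $p\in\nset$.
At $q=0$, we have $R=\id$ and $E=T=0$, which gives~\ref{deg0_it}.
Property~\ref{3pt_it} holds because
$$\Om^R_{0,3}(x^a,x^b,x^c)=\Phi_0^{-1}\om_{0,3}(R_0x^a,R_0x^b,R_0x^c)
=L^{a+b+c-(n-1)}\int_Vx^{a+b+c}\,.$$

\medskip\noindent\textbf{Property \ref{split_it}.}
This is a general feature of such graph sums \cite[Section~2]{PPZ}; we recall the argument.
Equivariance is clear.
The classes $\om$ satisfy~\ref{split_it}, being the $q=0$ part of~$\Om$.
So do the classes~$\om^T$, because the preimage under~$\pi_k$ of a boundary divisor
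is the sum over all distributions of the $k$ points among its components.

Let $\iota$ be the gluing map of a boundary divisor.
By \cite[Appendix~A]{GP03}, $\iota^*\iota_{\Ga*}$ is a sum over graphs~$\Ga'$
with a distinguished oriented edge~$e$ of the type of~$\iota$, together with an identification
of~$\Ga$ with either the contraction $\Ga'/e$ or~$\Ga'$ itself.
In the first case, the intersection is transverse, and the splitting of~$\om^T$ places $\id$ on~$e$.
In the second case, there is an excess factor $-\psi_f-\psi_{f'}$, where $f,f'$ are the flags of~$e$.
In~$\iota^*\Om^R_{g,N}$, each pair $(\Ga',e)$ thus appears with the weight $1/|\Aut(\Ga',e)|$ and with
$$\id-(\psi_f+\psi_{f'})E(\psi_f,\psi_{f'})=\sum_{p\in\nset}R(\psi_f)x^p\otimes R(\psi_{f'})x^{\wh p}$$
on~$e$. Cutting $e$ into two legs gives~\ref{split_it}.

\medskip\noindent\textbf{Property \ref{div_it}.}
We treat both identities together.
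Let $(y,\partial,U,Y)$ be either $(x,D,Lx,Q)$ or $(1,0,1,\id)$.
In both cases, $Y1=y$ and
\begin{equation}\label{ODE2_e}
z\,\partial R=UR-RY,\qquad R_0^*UR_0=Y,\qquad R(z)y=U-UT(z)/z+\partial T(z).
\end{equation}
The first identity is~\eqref{ODE_e} or trivial.
The second follows from it at $z=0$ and from Lemma~\ref{unit_lmm}.
The third is obtained by applying the first to~1. In particular, $R_0y=\Phi_0U$.
We need to show that $\pi_*\Om^R_{g,N+1}(\ldots,y)=\partial\Om^R_{g,N}(\ldots)$.

Each graph in $\cA_{g,N+1}$ arises from a unique $\Ga\in\cA_{g,N}$ by attaching the new leg
to a vertex, to the middle of a leg, or to the middle of an edge.
Its automorphism group is the stabilizer in $\Aut(\Ga)$ of this vertex, leg, or edge.
It thus suffices to show that the push-forwards to $\prod_v\oM_{g_v,m_v}$
of the contributions of all these attachments add up to~$\partial\Cont_\Ga$.

\emph{Vertices.}
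Attaching the new leg to~$v$ adds the insertion $U-UT(\psi)/\psi+\partial T(\psi)$
to the right-hand side of~\eqref{omT_e}.
Its third term produces the terms of $\partial\Cont_\Ga$ in which $\partial$ falls on a factor $T$ at~$v$.
To its first term we apply the string equation
$\pi_*\prod_i\psi_i^{a_i}=\sum_{j:\,a_j>0}\prod_i\psi_i^{a_i-\de_{ij}}$.
Since $\om$ depends only on the product of its arguments and the Hodge bundle is pulled back by~$\pi$,
this replaces each of the other insertions $f(z)$ at~$v$, in turn, by $U(f(z)-f(0))/z$.
The replacements of the insertions~$T$ cancel against the second term.
What remains is one such replacement for each flag of~$\Ga$.
We combine these with the other attachments.

\emph{Legs.}
In the other two cases, the new leg lies on a new genus~0 vertex with three flags.
This vertex acts as multiplication by~$U$, because $\om^T_{0,3}(\ga,\ga',R_0y)=\int_VU\ga\ga'$.
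Placing it on the leg~$s$ changes $R(z)\ga_s$ to $E(z,0)UR_0\ga_s$.
Adding the replacement for this flag and using~\eqref{ODE2_e}, we obtain
$$E(z,0)UR_0+U\frac{R(z)-R_0}z=\frac{UR(z)-R(z)Y}z=\partial R(z).$$

\emph{Edges.}
Placing the new vertex on an edge changes $E(z,w)$ to $E(z,0)UE(0,w)$.
Adding the replacements for the two flags of the edge, we need
\begin{equation}\label{edge_e}
E(z,0)UE(0,w)+U\frac{E(z,w)-E(0,w)}z+\frac{E(z,w)-E(z,0)}wU=\partial E(z,w).
\end{equation}
Differentiating $(z+w)E=\id-R(z)R(w)^*$ by means of the first identity in~\eqref{ODE2_e} gives
$$zw\,\partial E=wUE+zEU+R(z)YR(w)^*-U.$$
By the second identity in~\eqref{ODE2_e},
$$R(z)YR(w)^*=\big(\id-zE(z,0)\big)\,U\,\big(\id-wE(0,w)\big).$$
These two equations imply~\eqref{edge_e}.

We have obtained each term of the Leibniz expansion of $\partial\Cont_\Ga$ exactly once. \qed

\section{Key vanishing statement}
\label{key_sec}

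It remains to prove Lemma~\ref{key_lmm}.
Since the coefficients are in~$\C$, we can work with coarse moduli spaces.
Let $X=\oM_{g,N+k}$, let $\rho\colon X\to\oM_{g,2}$ forget all points but the first two,
and let $X^\circ$ be the preimage of the locus $\mathcal M_{g,2}$ of smooth curves.
Put $\Theta=\theta_{N+1}\cdots\theta_{N+k}$.

We first show that $\Theta|_{X^\circ}=0$.
On the fiber of~$\rho$ over a smooth curve $(C,z_1,z_2)$, the class~$\theta_a$ is a pull-back of
$$[z_1]-[z_2]=0\in H^2(C;\C).$$
Since $\rho$ is proper, $\theta_a|_{X^\circ}$ thus lies in the first step of the Leray filtration
of $X^\circ\to\mathcal M_{g,2}$.
This filtration is multiplicative, so $\Theta|_{X^\circ}$ lies in its $k$-th step.
That step is zero, because $k$ exceeds the real dimension $6g-2$ of~$\mathcal M_{g,2}$.

The complement $K=X-X^\circ$ is the union of all boundary divisors other than the $\cD_B$
with $\{1,2\}\not\subset B$.
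Let $\widetilde K$ be a resolution of the disjoint union of the domains of their gluing maps.
By assumption, $\beta$ pulls back to zero on~$\widetilde K$.
We now use two facts from \cite[Th\'eor\`eme~8.2.4, Proposition~8.2.5]{De}.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For a surjection $\widetilde K\to K$ of complete varieties with $\widetilde K$ smooth,
the kernel of $H^j(K)\to H^j(\widetilde K)$ is the part of weight less than~$j$.
\item For a complete variety $X$ with finite quotient singularities, $H^j(X)$ is pure of weight~$j$.
\end{enumerate}
Morphisms of mixed Hodge structures are strict, so the image of $H^j(X)$ in $H^j(K)$
meets the kernel in~(i) only in zero.
Thus $\beta|_K=0$, and $\beta$ is the image of a compactly supported class $\beta'\in H^*_c(X^\circ)$.
It follows that $\beta\,\Theta$ is the image of $\beta'\cdot\Theta|_{X^\circ}=0$. \qed

\end{document}
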